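# Local asymptotic normality and optimal estimation for partially observed quantum Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of dynamical parameters of an irreducible quantum Markov chain when only part of each output unit reaches the observer. The observed state is then a mixed finitely correlated state, whose rank may grow exponentially with time. We show that its quantum Fisher information per time step converges at every parameter, and that time averages of local observables attain the limit. We then prove strong quantum local asymptotic normality: at almost every parameter of any continuously differentiable model, the local models converge in Le Cam distance to a Gaussian shift on the algebra of observed fluctuations. Convergence holds at a given parameter if and only if the fidelities have their Gaussian limit. It holds at every parameter for primitive chains read through a detector with full-rank noise. Finally, we identify the local asymptotic minimax risk with a Holevo bound and construct an estimator which attains it.

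## 1. Introduction and summary of results

Quantum local asymptotic normality (QLAN) reduces large sample problems in quantum statistics to problems about Gaussian states. In its strong form, it provides channels which convert the given model into a Gaussian shift model and back. For independent copies of a finite dimensional state it was established in [19, 23]. Together with its weaker variants, it explains why the Holevo bound is the attainable precision limit [22, 28, 30].

Many sensors do not supply independent copies. They consist of one open system whose output is collected for a long time, and are modelled by quantum Markov chains (QMCs). QLAN for such outputs was developed in [18, 20] for primitive chains and in [7, 21] in continuous time. Girotti, Kiukas and Guţă [15] treated all irreducible chains, and found that Gaussian mixtures appear at periodic points.

These results on the quantum output assume that all of it is available. The output is then a mixture of a bounded number of pure states, and convergence can be read off from inner products. Loss, thermal noise or an unmonitored decay channel destroy this structure. For noisy outputs, a numerical method for the quantum Fisher information (QFI) was given in [29], which leaves open the design of measurements attaining it. Le Cam equivalence is known for certain Gaussian quantum time series [26]. To our knowledge, no strong QLAN theorem was available for general mixed finitely correlated states [12], although its classical counterpart for hidden Markov chains has been known since [4, 5]. The extension to such states and the minimax theory are both left for future work in [15].

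In this work we prove strong QLAN for these states and derive the minimax theory at all points where it holds.

### 1.1. Summary of results

At each time step the system emits a unit with Hilbert space $\mathcal K\otimes\mathcal L$. The observer keeps $\mathcal K$, while $\mathcal L$ is lost. The dynamics is irreducible and depends in a $C^1$ manner on $\theta\in\mathbb R^p$. We write $\rho_\theta(n)$ for the stationary state of $n$ observed units.

The fluctuations of time averages of all local output operators generate a complex Hilbert space. Those of the observed selfadjoint operators generate a closed real subspace $\mathcal R$. A parameter direction $h$ determines a vector $\xi_h$ in the larger space, which is the identifiable tangent vector of [15].

**Result 1 (QFI rate).** *At every parameter, the QFI of $\rho_\theta(n)$ divided by $n$ converges to $F_\theta(h)=4\|P_{\mathcal R}\xi_h\|^2$. This is the supremum of the signal to noise ratios of time averages of local observables.*

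The limit model consists of the coherent states with amplitude $\xi_h$, restricted to the von Neumann algebra generated by the quadratures in $\mathcal R$.

**Result 2 (strong QLAN).** *For almost every $\theta_0$, and for $\theta_0$ in a dense $G_\delta$ set, the models $\rho_{\theta_0+h/\sqrt n}(n)$ converge to this Gaussian model in Le Cam distance, for bounded $h$. At an arbitrary $\theta_0$, convergence holds if and only if the fidelity between $\rho_{\theta_0}(n)$ and $\rho_{\theta_0+h/\sqrt n}(n)$ tends to $e^{-F_{\theta_0}(h)/8}$ for every $h$.*

No positivity, aperiodicity or filter stability is assumed. Exceptional points do occur, even for primitive chains with faithful outputs. A small amount of noise removes them.

**Result 3 (QLAN at every point).** *Strong QLAN holds wherever some iterate of the generating channel has an invertible Choi matrix. This covers every parameter of a primitive chain observed through a detector with loss and arbitrarily weak thermal noise.*

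**Result 4 (optimal estimation).** *Wherever QLAN holds and $F_\theta>0$, the local asymptotic minimax risk for quadratic loss is the Holevo bound of the limit model. On a compact identifiable set with $F_\theta>0$, one sequence of estimators achieves this bound at all parameters.*

The proofs rest on one inequality, Lemma 1(b): up to a factor tending to one, an arbitrary observable of $n$ units is no more informative than the time average of its translates. This gives Result 1. In dual form, it shows that every bounded sequence of observables acts asymptotically as an element of the limit algebra. That is what allows us to construct the channel from the Gaussian model back to the output.

Several tools come from earlier work. The fluctuation algebra goes back to [16, 25] and the martingale decomposition to Gordin [17]. We use Araki's duality theorem [2], semidiscreteness [10, 11], and a lifting argument in the style of Choi and Effros [9]. Regularity at almost every parameter is a theme of Le Cam [24]. Appendix C adapts a convexity argument of Chen, Kato and Brandão [8] and uses minimisation over purifications [13].

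### 1.2. Structure of the paper

Section 2 fixes the setting and states the external results we use. Section 3 introduces the space of fluctuations and computes the QFI rate. Section 4 contains the convergence theorems, Section 5 the estimation theory, and Section 6 three examples. The proofs are in Appendices A–D.

## 2. Background and preliminary results

### 2.1. Partially observed quantum Markov chains

Let $\mathcal H,\mathcal K,\mathcal L$ be finite dimensional Hilbert spaces and put $\mathcal U=\mathcal K\otimes\mathcal L$. A model is a $C^1$ family of isometries
$$V_\theta:\mathcal H\to\mathcal H\otimes\mathcal U,\qquad \theta\in\Theta,$$
where $\Theta\subseteq\mathbb R^p$ is open. We often drop the subscript $\theta$.

We assume throughout that the transition operator $\mathcal T(Z)=V^*(Z\otimes\mathbf 1)V$ is *irreducible*: it has a unique stationary state $\rho^{\rm ss}$, and this state is invertible. The eigenvalue $1$ is then algebraically simple [27]. Hence $\rho^{\rm ss}$ is $C^1$ in $\theta$, and ${\rm Id}-\mathcal T$ has an inverse on $\{Z:{\rm Tr}\,\rho^{\rm ss}Z=0\}$ which is continuous in $\theta$. The chain is *primitive* if moreover $\mathcal T_*^n\to{\rm Tr}(\cdot)\rho^{\rm ss}$.

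Let $V(n):\mathcal H\to\mathcal H\otimes\mathcal U^{\otimes n}$ be the $n$-step isometry. The observed state is
$$\rho_\theta(n)={\rm Tr}_{\mathcal H\otimes\mathcal L^{\otimes n}}\big[V(n)\rho^{\rm ss}V(n)^*\big],$$
a state on $\mathcal A_n=L^\infty(\mathcal K^{\otimes n})$. We identify density matrices with the functionals they define. The setting of [15] is $\mathcal L=\mathbb C$.

A *local operator* of range $r\ge1$ is an element $X\in L^\infty(\mathcal U^{\otimes r})$. It is *observed* if it acts on $\mathcal K^{\otimes r}$ only, and *lost* if it acts on $\mathcal L^{\otimes r}$ only. An *observable* is a selfadjoint operator. We write $m_\theta(X)$ for the stationary mean and $X^\circ=X-m_\theta(X)\mathbf 1$. The sum of the $n-r+1$ translates of $X$ inside $n$ units is denoted $S_n(X)$.

### 2.2. Quantum Fisher information and Le Cam distance

For a state $\sigma$ and a traceless selfadjoint $\dot\sigma$, the QFI is
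$$\mathsf F(\sigma,\dot\sigma)=\sup_{X=X^*}\big\{2\,{\rm Tr}\,\dot\sigma X-{\rm Tr}\,\sigma X^2\big\}=\sup_{X=X^*}\frac{({\rm Tr}\,\dot\sigma X)^2}{{\rm Var}_\sigma(X)},\tag{1}$$
with $0/0=0$. It is jointly convex, decreases under channels, and is unchanged by tensoring with a fixed state. It also satisfies $\|\dot\sigma\|_1^2\le\mathsf F$.

If $\dot\sigma$ is the derivative of a curve of states at an interior point, there is a selfadjoint $L$ with $\dot\sigma=L\circ\sigma:=(L\sigma+\sigma L)/2$, and $\mathsf F={\rm Tr}\,\sigma L^2$. We put $F_{\theta,n}(h)=\mathsf F(\rho_\theta(n),\partial_h\rho_\theta(n))$. The fidelity is ${\rm Fid}(\sigma,\tau)=\|\sqrt\sigma\sqrt\tau\|_1$.

Let $\mathbf Q=\{\rho_h\}$ and $\mathbf G=\{\phi_h\}$ be families of normal states on von Neumann algebras $\mathcal A$ and $\mathcal M$. The deficiency and the Le Cam distance are
$$\delta(\mathbf Q,\mathbf G)=\inf_\Lambda\sup_h\|\rho_h\circ\Lambda-\phi_h\|,\qquad\Delta(\mathbf Q,\mathbf G)=\max\{\delta(\mathbf Q,\mathbf G),\delta(\mathbf G,\mathbf Q)\}.$$
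Here $\Lambda:\mathcal M\to\mathcal A$ ranges over normal unital completely positive (UCP) maps.

### 2.3. Continuous variables and their algebras

Let $\mathfrak h$ be a separable complex Hilbert space, with inner product $(\cdot,\cdot)$ linear in the second argument. Let $\mathfrak F$ be its symmetric Fock space, with vacuum $\Omega$. The quadratures $B(x)=a(x)+a^*(x)$ satisfy $B(x)\Omega=x$, and the coherent vectors are
$${\rm Coh}(x)=e^{a^*(x)-a(x)}\Omega=e^{B(x)-\|x\|^2}\Omega .$$
For a closed real subspace $\mathcal R\subseteq\mathfrak h$, put
$$\mathcal M(\mathcal R)=\{e^{iB(x)}:x\in\mathcal R\}'',\qquad\mathcal R'=\{y\in\mathfrak h:{\rm Im}(y,x)=0\ \text{ for all }x\in\mathcal R\}.$$
Then $\mathcal R''=\mathcal R$. We use two known results.

**Duality** [2]. *The commutant of $\mathcal M(\mathcal R)$ is $\mathcal M(\mathcal R')$.*

**Semidiscreteness** [6, 10, 11]. *Let $\mathcal M$ be an injective von Neumann algebra, $\phi_1,\dots,\phi_l$ normal states on it, and $\epsilon>0$. There are a matrix algebra $M_k$ and normal UCP maps $\alpha:\mathcal M\to M_k$ and $\beta:M_k\to\mathcal M$ such that $\|\phi_i\circ\beta\circ\alpha-\phi_i\|<\epsilon$ for all $i$.*

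The norm form stated here follows from the usual point-weak form by convexity. The algebra $\mathcal M(\mathcal R)$ is injective, because it is generated by the increasing type I algebras associated with finite dimensional subspaces of $\mathcal R$.

## 3. Fluctuations and the quantum Fisher information rate

### 3.1. The space of fluctuations

Fix $\theta$. Let $\mathcal O_r$ be the space of operators $A:\mathcal H\to\mathcal H\otimes\mathcal U^{\otimes r}$, with inner product $(A,A')={\rm Tr}(\rho^{\rm ss}A^*A')$.

Adding a step at the beginning, $A\mapsto AV$, embeds $\mathcal O_r$ isometrically in $\mathcal O_{r+1}$. We identify $A$ with $AV$ and let $\mathcal O$ be the completion of $\bigcup_r\mathcal O_r$.

Adding a step at the end defines an isometry $sA=VA$ of $\mathcal O$, with $s\mathbf 1=\mathbf 1$. For $r\ge1$ its adjoint is $s^*A=V^*A$, where $V^*$ acts on the system and the last unit. On $\mathcal O_0=L^\infty(\mathcal H)$ we have $s^*=\mathcal T$.

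For $A\in\mathcal O_r$ put $A^\circ=A-(\mathbf 1,A)\mathbf 1$, and define
$$g_A=\sum_{k=0}^{r-1}s^{*k}A^\circ+({\rm Id}-\mathcal T)^{-1}s^{*r}A^\circ,\qquad[A]=(1-ss^*)g_A\in\ker s^*.\tag{2}$$
Thus $g_A$ is the unique solution in $\bigcup_r\mathcal O_r$ of $(1-s^*)g=A^\circ$ with $(\mathbf 1,g)=0$.

For a local operator $X$ of range $r$, set $\hat X=XV(r)$, $g_X=g_{\hat X}$ and $[X]=[\hat X]$. Then $\|\hat X\|^2=m(X^*X)$, and translates of $X$ give the same vector $[X]$ by part (a) below. The *tangent vector* in direction $h$ is
$$\xi_h=[\partial_hV]\in\mathcal O_1 .$$
Inner products among the vectors $[X]$ and $\xi_h$ are continuous in $\theta$. Let $c$ be the norm of $({\rm Id}-\mathcal T)^{-1}$ on $\mathcal O_0\ominus\mathbb C\mathbf 1$. It is locally bounded in $\theta$.

**Lemma 1.** *The following statements hold.*

*(a) $A^\circ=[A]+(s-1)s^*g_A$ and $[sA]=[A]$. If $s^*A=0$, then $[A]=A$.*

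*(b) For $A\in\mathcal O_r$,*
$$\|[A]\|\le(\sqrt r+c)\,\|A^\circ\|.\tag{3}$$

*(c) For local operators $X,Y$, in operator norm and locally uniformly in $\theta$,*
$$V(n)^*S_n(X^\circ)V(n)=O(1),\qquad V(n)^*S_n(X^\circ)^*S_n(Y^\circ)V(n)=n([X],[Y])\mathbf 1+O(\sqrt n).$$

*(d) For a local observable $X$, $\ \partial_hm_\theta(X)=2\,{\rm Re}(\xi_h,[X])$.*

The next lemma is a version of the central limit theorems of [16, 25] which is uniform in the parameter, also near periodic points.

**Lemma 2 (central limit theorem).** *For observed local observables $X_1,\dots,X_l$, locally uniformly in $\theta$,*
$${\rm Tr}\Big(\rho_\theta(n)\prod_{a=1}^le^{iS_n(X_a^\circ)/\sqrt n}\Big)\longrightarrow\exp\Big(-\frac12\sum_a\|[X_a]\|^2-\sum_{a<b}([X_a],[X_b])\Big).$$

### 3.2. The Fisher information rate

Let $\mathcal R$ be the closure of the real space $\{[X]:X\text{ an observed local observable}\}$. Let $P_{\mathcal R}$ be the orthogonal projection onto $\mathcal R$ for the real inner product ${\rm Re}(\cdot,\cdot)$, and define
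$$\ell_h=2P_{\mathcal R}\,\xi_h .$$
By Lemma 1(d), $\partial_hm_\theta(X)={\rm Re}(\ell_h,[X])$ for observed $X$.

**Theorem 1 (QFI rate).** *For every $\theta$ and $h$,*
$$F_\theta(h):=\lim_{n\to\infty}\frac{F_{\theta,n}(h)}n=\|\ell_h\|^2=\sup_X\frac{(\partial_hm_\theta(X))^2}{\|[X]\|^2},$$
*where $X$ ranges over observed local observables. For every $n$,*
$$F_{\theta,n}(h)\le(\sqrt n+c)^2F_\theta(h).\tag{4}$$
*The function $\theta\mapsto F_\theta(h)$ is locally bounded and lower semicontinuous.*

We also write $F_\theta$ for the matrix of this quadratic form. The three results of this section are proved in Appendix A.

## 4. Local approximation of the observed output

### 4.1. Limit statistical model

Fix $\theta_0$, and take all objects of Section 3 at $\theta_0$. Let $\mathfrak h$ be the closure of $\mathcal R+i\mathcal R$, and let $\mathcal M=\mathcal M(\mathcal R)$ act on the Fock space $\mathfrak F$ over $\mathfrak h$. Let $\phi_h$ be the state on $\mathcal M$ defined by the vector $\Psi_h={\rm Coh}(\ell_h/2)$, so that
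$$\phi_h(e^{iB(x)})=\exp\big(i\,{\rm Re}(\ell_h,x)-\tfrac12\|x\|^2\big),\qquad x\in\mathcal R.$$
Since ${\rm Re}(\ell_h,x)=2\,{\rm Re}(\xi_h,x)$, this is also the restriction of ${\rm Coh}(\xi_h)$ to the observed quadratures. Discarding $\mathcal L$ therefore corresponds, in the limit, to restricting the coherent state model of [15] to a subalgebra.

For $u>0$ put
$$\rho_{n,h}=\rho_{\theta_0+h/\sqrt n}(n),\qquad\mathbf Q_n(u)=\{\rho_{n,h}:|h|\le u\},\qquad\mathbf G(u)=\{\phi_h:|h|\le u\}.$$

**Definition 1.** *QLAN holds at $\theta_0$* if $\Delta(\mathbf Q_n(u),\mathbf G(u))\to0$ for every $u>0$.

### 4.2. Limit results

Recall that $\theta_0$ is a Lebesgue point of $F$ if the average of $\|F_\theta-F_{\theta_0}\|$ over a ball centred at $\theta_0$ tends to zero with the radius.

**Theorem 2 (strong QLAN).** *For every model as in Section 2.1, the following hold.*

1. *At every $\theta_0$ and for every $u$, $\ \delta(\mathbf Q_n(u),\mathbf G(u))\to0$.*
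2. *QLAN holds at $\theta_0$ if and only if*
$$\lim_{n\to\infty}{\rm Fid}(\rho_{n,0},\rho_{n,h})=e^{-F_{\theta_0}(h)/8}\qquad\text{for all }h\in\mathbb R^p.\tag{5}$$
3. *QLAN holds at every Lebesgue point of $F$. In particular, it holds for almost every $\theta_0$, and at all continuity points of $F$, which form a dense $G_\delta$ set.*

The proof is in Appendix B. To exclude exceptional points, consider the $k$-step generating channel from $\mathcal H$ to $\mathcal H\otimes\mathcal K^{\otimes k}$,
$$\mathcal E_k(\sigma)={\rm Tr}_{\mathcal L^{\otimes k}}\big[V(k)\sigma V(k)^*\big].$$

**Theorem 3 (QLAN at every point).** *In each of the following cases, $F$ is continuous near $\theta_0$, and hence QLAN holds at $\theta_0$.*

*(a) For some $k$, the Choi matrix of $\mathcal E_k$ at $\theta_0$ is invertible. In this case*
$$F_{\theta_0}(h)=4\inf_Y\|\xi_h-i[Y]\|^2,\tag{6}$$
*where $Y$ ranges over lost local observables.*

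*(b) $\mathcal L=\mathbb C$ and the chain is primitive at $\theta_0$. In this case $\mathcal R$ contains the complex span of the vectors $\xi_h$, and $F_{\theta_0}(h)=4\|\xi_h\|^2$.*

The proof is in Appendix C. Case (b) recovers the pure Gaussian limit of [15, 20], and is included so that Section 5 applies to it. Condition (a) holds with $k=1$ on an open dense set of channels. On that set, every $C^1$ family of channels has a $C^1$ dilation $V_\theta$, obtained from the square root of the Choi matrix.

## 5. Asymptotically optimal estimation

Let $G$ be a positive definite real matrix. An estimator $\hat\theta_n$ is a measurement on $n$ observed units with outcomes in $\mathbb R^p$. Its rescaled risk is
$$\mathsf R_n(\hat\theta_n,\theta)=n\,\mathbb E_\theta\big[(\hat\theta_n-\theta)^TG(\hat\theta_n-\theta)\big].$$
Write $\ell_1,\dots,\ell_p$ for the vectors $\ell_h$ in the coordinate directions. When $F_\theta>0$, define the *Holevo rate*
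$$H_G(\theta)=\inf\Big\{{\rm Tr}(G\,{\rm Re}Z)+\big\|G^{1/2}({\rm Im}Z)G^{1/2}\big\|_1\Big\},\qquad Z_{ij}=(x_i,x_j).$$
The infimum is over $x_1,\dots,x_p\in\mathcal R$ with ${\rm Re}(\ell_j,x_i)=\delta_{ij}$. For $p=1$ and $G=1$ it equals $1/F_\theta$.

**Theorem 4 (local asymptotic minimax risk).**

1. *If QLAN holds at $\theta_0$ and $F_{\theta_0}>0$, then*
$$\lim_{u\to\infty}\liminf_{n\to\infty}\ \inf_{\hat\theta_n}\ \sup_{|h|\le u}\mathsf R_n(\hat\theta_n,\theta_0+h/\sqrt n)\ge H_G(\theta_0).$$
2. *Let $\Theta_0\subset\Theta$ be compact. Suppose that $F_\theta>0$ on $\Theta_0$, and that distinct points of $\Theta_0$ have distinct sequences $(\rho_\theta(n))_n$. Then there is one sequence of estimators such that*
$$\limsup_{n\to\infty}\mathsf R_n(\hat\theta_n,\theta_n)\le H_G(\theta_0)\qquad\text{whenever }\Theta_0\ni\theta_n\to\theta_0.$$

Thus $H_G$ is the exact local minimax risk at almost every interior point of $\Theta_0$, and at every interior point under either hypothesis of Theorem 3. After a short preliminary stage, the estimator couples the time averages of $p$ local observables to $p$ Gaussian pointers, as in [3]. The proof is in Appendix D.

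## 6. Analysis of three examples

*First model: a noisy detector.* Take a primitive chain, and pass each observed unit through a fixed channel with invertible Choi matrix. Its dilation is absorbed into $V$.

In the completely positive order, the detector dominates $\epsilon\,{\rm Tr}(\cdot)\tau$ for some $\epsilon>0$ and some invertible state $\tau$. Hence $\mathcal E_k$ dominates $\epsilon^k\,\mathcal T_*^k(\cdot)\otimes\tau^{\otimes k}$. By primitivity, $\mathcal T_*^k$ has an invertible Choi matrix for large $k$. So Theorem 3(a) applies at every parameter.

A qubit detector with efficiency $\eta\in(0,1)$ and thermal occupation $\nu\in(0,1)$ is of this kind. Its Kraus operators are nonzero multiples of ${\rm diag}(1,\sqrt\eta)$, ${\rm diag}(\sqrt\eta,1)$, $|0\rangle\langle1|$ and $|1\rangle\langle0|$, which are linearly independent. For pure loss, $\nu=0$, Theorem 2 gives QLAN almost everywhere.

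*Second model: a change of rank.* Let $\mathcal H=\mathbb C$ and $V_\theta=\cos\theta\,|00\rangle+\sin\theta\,|11\rangle$. The observed units are independent Bernoulli variables with mean $\sin^2\theta$. Then $F_0=0$, while $F_\theta=4$ for small $\theta\ne0$. At $\theta=h/\sqrt n$ the number of ones is asymptotically Poisson with mean $h^2$. Since the Gaussian model at $0$ is trivial, QLAN fails there.

*Third model: a mixture without periodicity.* For $x,y\in\{0,1\}$, $w\in\{\pm1\}$ and $|\theta|<1$, let
$$V_\theta|x\rangle=\sum_{y,w}\tfrac12\sqrt{1+(-1)^xw\theta}\ |x\oplus y\rangle\otimes|y,w\rangle\otimes|x,y,w\rangle .$$
Here $\mathcal T_*(\sigma)={\rm Tr}(\sigma)\mathbf 1/2$, so the chain is primitive. All observed states are invertible.

Given the initial bit $x$, the variables $w_j'=(-1)^{y_1+\dots+y_{j-1}}w_j$ are independent with mean $(-1)^x\theta$. The observed state is therefore even in $\theta$, and $F_0=0$. But at $\theta=h/\sqrt n$, the statistic $n^{-1/2}\sum_jw'_j$ converges in law to $\frac12N(h,1)+\frac12N(-h,1)$. So QLAN fails at $0$. Partial observation can thus produce the mixtures which [15] found at periodic points.

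## 7. Conclusions and outlook

We have shown that the Gaussian approximation of a QMC output survives arbitrary loss of part of each unit, outside a null and meagre set of parameters. The limit is determined by the fluctuations of local observables, and so are the QFI rate and the optimal risk.

Some questions remain open. Theorem 2 gives no convergence rate, whereas [15] obtains rates on polynomially growing neighbourhoods when the whole output is observed. We have characterised the exceptional points, but have not classified their limit models or their minimax risks. In particular, we do not settle the localisation problem at the "bad crossing" of [15], where $F=0$. Continuous time outputs also require a further argument, since their units are infinite dimensional.

## Appendix A. Proofs of the results in Section 3

**Proof of Lemma 1.** (a) The first identity is a rearrangement of $A^\circ=g_A-s^*g_A$. The second follows from $g_{sA}=g_A+sA^\circ$. If $s^*A=0$, then $A^\circ=A=g_A$.

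(b) For every vector $v$ we have $\|(1-ss^*)v\|^2=\|v\|^2-\|s^*v\|^2$. By telescoping,
$$\sum_{k<r}\|(1-ss^*)s^{*k}A^\circ\|^2\le\|A^\circ\|^2 .$$
By Cauchy–Schwarz, the sum in (2) contributes at most $\sqrt r\|A^\circ\|$ to $\|[A]\|$. The last term contributes at most $c\|A^\circ\|$.

(c) For centred $Z\in\mathcal O_0$, the sums $\sum_{k<N}\mathcal T^k(Z)=({\rm Id}-\mathcal T^N)({\rm Id}-\mathcal T)^{-1}Z$ are bounded. Taking $Z=V(r)^*X^\circ V(r)$ proves the first claim.

For the second, we may assume that $X$ and $Y$ have the same range $r$, since enlarging the range changes $S_n$ by $O(1)$. By (a), as operators in $\mathcal O_n$,
$$S_n(X^\circ)V(n)=\sum_{k=0}^{n-r}s^k[X]+(s^{n-r+1}-1)s^*g_X .$$
The last term has bounded operator norm. Since $V^*[X]=V^*[Y]=0$, the operator $(s^k[X])^*(s^j[Y])$ vanishes for $k\ne j$. For $k=j$ it equals $\mathcal T^{n-r-k}([X]^*[Y])$. These diagonal terms sum to $n([X],[Y])\mathbf 1+O(1)$. The terms involving the remainder are $O(\sqrt n)$.

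(d) Assume that $X$ is centred at the point considered, and denote $\partial_h$ by a dot. Let $x=V(r)^*XV(r)$ and $g=({\rm Id}-\mathcal T)^{-1}x$. Differentiating the stationarity equation gives ${\rm Tr}(\dot\rho^{\rm ss}x)={\rm Tr}(\rho^{\rm ss}\dot{\mathcal T}(g))=2\,{\rm Re}(\dot V,g)$. Therefore
$$\dot m(X)=2\,{\rm Re}\sum_{k<r}(s^k\dot V,\hat X)+2\,{\rm Re}(\dot V,g)=2\,{\rm Re}(\dot V,g_X).$$

By (a), $\dot V^\circ=\xi_h+(s-1)Z$ with $Z=({\rm Id}-\mathcal T)^{-1}(V^*\dot V)^\circ$. Since $V^*\dot V$ is anti-selfadjoint, so is $Z$. Hence
$$((s-1)Z,g_X)=-(Z,\hat X)=-{\rm Tr}\big(\rho^{\rm ss}V(r)^*(Z^*\otimes X)V(r)\big)$$
is purely imaginary. Finally, $(\mathbf 1,g_X)=0$ and $(\xi_h,g_X)=(\xi_h,[X])$. ∎

**Proof of Lemma 2.** Centre the $X_a$. Operators on the last $k$ units act on $\mathcal O$ by left multiplication. Let $w_k=\prod_ae^{i\epsilon S_k(X_a)}$ act on the last $k$ units, and let a superscript $+$ denote translation by one unit into the past. Then $s^*w_k^+=w_ks^*$. Moreover $S_{k+1}(X_a)=S_k(X_a)^++X_a$, with $X_a$ acting on the last units.

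Commutators of a local operator with any fixed number of the sums $S_k(X_a)^+$ are local. They are also independent of $k$, for $k$ larger than some $k_0$. Apply the Dyson expansion to each factor $e^{-i\epsilon S^+}e^{i\epsilon(S^++X_a)}$, and move the remaining unitaries to the left by Taylor's formula. This gives
$$w_{k+1}=w_k^+\big(\mathbf 1+i\epsilon X+\epsilon^2Q+O(\epsilon^3)\big),\qquad X=\sum_aX_a .$$
Here $Q$ is local and independent of $k\ge k_0$, and the norm of the remainder is bounded uniformly in $k$.

Put $C_1=s^*g_X$, $A=\hat Q-XC_1$, $q=(\mathbf 1,A)$ and $C_2=s^*g_A$. Then
$$s^*(\hat X+C_1)=C_1,\qquad s^*(A+C_2)=q\mathbf 1+C_2 .$$
Since $s\mathbf 1=\mathbf 1$, the numbers $f_k=\big(\mathbf 1,w_k(\mathbf 1+i\epsilon C_1+\epsilon^2C_2)\big)$ satisfy
$$f_{k+1}=(1+\epsilon^2q)f_k+O(\epsilon^3).\tag{7}$$
All bounds are locally uniform in $\theta$. With $\epsilon=n^{-1/2}$ we obtain $(\mathbf 1,w_n\mathbf 1)=e^q+O(n^{-1/2})$.

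It remains to identify $q$. By (7), the coefficient of $\epsilon^2$ in $f_k$ is $kq+O(1)$. By direct expansion and Lemma 1(c), it is $k$ times the claimed exponent plus $O(\sqrt k)$. ∎

**Proof of Theorem 1.** Any selfadjoint $X\in\mathcal A_n$ is a local observable of range $n$. By Lemma 1(b) and (d),
$$|\partial_hm_\theta(X)|=|{\rm Re}(\ell_h,[X])|\le\|\ell_h\|(\sqrt n+c)\,{\rm Var}(X)^{1/2}.$$
So $F_{\theta,n}(h)\le(\sqrt n+c)^2\|\ell_h\|^2$.

Conversely, insert $S_n(X^\circ)$ in (1), with $X$ fixed. By Lemma 1(c),
$$\liminf_n\frac{F_{\theta,n}(h)}n\ge\sup_X\big\{2\partial_hm_\theta(X)-\|[X]\|^2\big\}=\|\ell_h\|^2 .$$
This expresses $F_\theta(h)$ as a supremum of continuous functions of $\theta$, and optimising the scale of $X$ gives the ratio formula. Finally, $F_\theta(h)\le4\|\xi_h\|^2$ is locally bounded. ∎

## Appendix B. Proofs of local approximations

Throughout, $B_n(X)=S_n(X-m_{\theta_0}(X)\mathbf 1)/\sqrt n$, where $X$ is an observed local observable. Let $\mathcal D$ be the free unital $*$-algebra with generators $w(X)$ and involution $w(X)^*=w(-X)$. Define $*$-homomorphisms by
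$$\pi_n(w(X))=e^{iB_n(X)}\in\mathcal A_n,\qquad\pi(w(X))=e^{iB([X])}\in\mathcal M .$$
For each $a\in\mathcal D$ the norms $\|\pi_n(a)\|$ are bounded, and $\pi(\mathcal D)''=\mathcal M$. Lemma 2 and Lemma 1(d) give
$$\rho_{n,h}(\pi_n(a))\to\phi_h(\pi(a)),\qquad a\in\mathcal D.\tag{8}$$

By (4), the maps $h\mapsto\rho_{n,h}$ are Lipschitz in trace norm on bounded sets, uniformly in large $n$. The map $h\mapsto\phi_h$ is also Lipschitz. It therefore suffices to construct channels for a finite set of values of $h$. Fix such a set and $\epsilon>0$. Choose $\alpha:\mathcal M\to M_k$ and $\beta:M_k\to\mathcal M$ by semidiscreteness for the corresponding states $\phi_h$.

### B.1. From the output to the Gaussian model

**Proof of Theorem 2(1).** Write the Choi matrix of $\beta$ as $z^*z$, with $z\in M_k(\mathcal M)$. For $a\in M_k(\mathcal D)$, let $\beta^a$ be the completely positive map with Choi matrix $\pi(a)^*\pi(a)$. Put $d=\beta^a(\mathbf 1)$ and $\gamma(t)=\min(1,t^{-1/2})$, and let ${\rm tr}$ be the normalised trace. Then
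$$\tilde\beta^a(y)=\gamma(d)\beta^a(y)\gamma(d)+{\rm tr}(y)\big(\mathbf 1-\gamma(d)^2d\big)$$
defines a UCP map $M_k\to\mathcal M$.

By Kaplansky's theorem we can let $\pi(a)\to z$ boundedly and $*$-strongly. Then $d\to\mathbf 1$ and $\tilde\beta^a(y)\to\beta(y)$ strongly. Fix $a$ such that $\|\phi_h\circ\tilde\beta^a-\phi_h\circ\beta\|<\epsilon$ for our values of $h$.

The same formulas with $\pi_n$ in place of $\pi$ define UCP maps $\tilde\beta_n^a:M_k\to\mathcal A_n$. Approximate $\gamma$ uniformly by polynomials and use (8). This gives $\rho_{n,h}\circ\tilde\beta_n^a\to\phi_h\circ\tilde\beta^a$, and the convergence is in norm because $M_k$ is finite dimensional. Hence $\Lambda_n=\tilde\beta_n^a\circ\alpha$ satisfies
$$\limsup_n\|\rho_{n,h}\circ\Lambda_n-\phi_h\|\le2\epsilon .\qquad∎$$

### B.2. Embedding the Fock space

We first note that $\pi(\mathcal D)\Omega$ is dense in $\mathfrak F$ and is a core for every $B(y)$, $y\in\mathfrak h$. Indeed, the vectors $e^{iB(\sum_jt_j[X_j])}\Omega$ are smooth in $(t_j)$ for the graph norm of the number operator. Their derivatives at zero span all finite particle vectors built from the $[X]$, and the complex span of the $[X]$ is dense in $\mathfrak h$. So $\pi(\mathcal D)\Omega$ is a core for the number operator, and hence for $B(y)$.

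Let $\mathfrak F_n$ be the space of Hilbert–Schmidt operators on $\mathcal K^{\otimes n}$, with $\mathcal A_n$ acting by left multiplication. Put $\Omega_n=\rho_{n,0}^{1/2}$.

**Lemma 3.** *There are contractions $I_n:\mathfrak F\to\mathfrak F_n$ such that $I_n^*I_n\to\mathbf 1$ strongly and $I_n\Omega-\Omega_n\to0$. Moreover, for $a\in\mathcal D$, $\psi\in\mathfrak F$ and $f\in C_0(\mathbb R)$, the following tend to zero in norm:*
$$\pi_n(a)I_n\psi-I_n\pi(a)\psi,\qquad f(B_n(X))\Omega_n-I_nf(B([X]))\Omega,\qquad B_n(X)\Omega_n-I_n[X].$$

*Proof.* Choose an orthonormal basis $e_j=\pi(a_j)\Omega$ of $\mathfrak F$. By (8), the Gram matrix of $\{\pi_n(a_j)\Omega_n\}_{j\le J_n}$ is within some $\delta_n\to0$ of the identity, provided $J_n\to\infty$ slowly enough. Put $I_ne_j=(1+\delta_n)^{-1/2}\pi_n(a_j)\Omega_n$ for $j\le J_n$, and $I_ne_j=0$ otherwise. Then $I_n$ is a contraction and $I_n^*I_n\to\mathbf 1$ strongly.

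Approximating $\pi(a)\Omega$ by finite combinations of the $e_j$ and using (8) gives $I_n\pi(a)\Omega-\pi_n(a)\Omega_n\to0$. The first limit follows for $\psi\in\pi(\mathcal D)\Omega$, and then for all $\psi$ by density.

The second limit follows by dominated convergence when $f$ has an integrable Fourier transform, and in general by uniform approximation.

For the third, take $f(t)=t\chi(t)$ with $\chi$ continuous and compactly supported. The function $t^2-(t-f(t))^2$ lies in $C_0(\mathbb R)$, and $\|B_n(X)\Omega_n\|\to\|[X]\|$ by Lemma 1(c). Hence
$$\|(B_n(X)-f(B_n(X)))\Omega_n\|\to\|(B([X])-f(B([X])))\Omega\|.$$
The right side tends to zero as $\chi\uparrow1$. ∎

The next lemma is the main step. It concerns arbitrary operators on the whole output.

**Lemma 4.** *Let $b_n\in\mathcal A_n$ be uniformly bounded. Every weak operator limit point $b$ of the sequence $I_n^*b_nI_n$ belongs to $\mathcal M$.*

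*Proof.* Define $\kappa_n:\mathfrak F_n\to\mathfrak h$ by
$$\kappa_n(X\Omega_n)=[X]/\sqrt n,\qquad X\in\mathcal A_n,$$
and by zero on the orthogonal complement of these vectors. By (3), $\kappa_n$ is well defined and $\|\kappa_n\|\le1+c/\sqrt n$.

For an observed local observable $Y$ of range $r$, Lemma 1(a) gives $\kappa_nB_n(Y)\Omega_n=\frac{n-r+1}n[Y]$. Therefore
$$\|\kappa_n^*[Y]-B_n(Y)\Omega_n\|^2\le\big(\|\kappa_n\|^2-2\tfrac{n-r+1}n\big)\|[Y]\|^2+\|B_n(Y)\Omega_n\|^2\to0 .$$
By Lemma 3, linearity and density,
$$\kappa_n^*y-I_ny\to0\qquad\text{for every }y\in\mathfrak h.\tag{9}$$

Now let $y\in\mathcal R'$. For selfadjoint $X\in\mathcal A_n$ we have $[X]\in\mathcal R$, so $\langle\kappa_n^*y,X\Omega_n\rangle=(y,[X])/\sqrt n$ is real. By linearity,
$$\langle\kappa_n^*y,X\Omega_n\rangle=\langle\Omega_n,X\kappa_n^*y\rangle\qquad\text{for all }X\in\mathcal A_n .$$
Take $X=\pi_n(a_1)^*b_n\pi_n(a_2)$ and pass to the limit along the subsequence defining $b$. By (9) and Lemma 3,
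$$\langle\pi(a_1)y,b\,\pi(a_2)\Omega\rangle=\langle\pi(a_1)\Omega,b\,\pi(a_2)y\rangle .$$

Since $y\in\mathcal R'$, we have $\pi(a)y=B(y)\pi(a)\Omega$. Thus $\langle B(y)\psi_1,b\psi_2\rangle=\langle\psi_1,bB(y)\psi_2\rangle$ for $\psi_1,\psi_2$ in a core of $B(y)$, and hence in its whole domain. Since $B(y)$ is selfadjoint, $b$ commutes with $e^{iB(y)}$. By duality, $b\in\mathcal M(\mathcal R')'=\mathcal M$. ∎

### B.3. From the Gaussian model to the output

Consider the property
$$\sup_{b\in\mathcal A_n,\ \|b\|\le1}\big|\rho_{n,h}(b)-\langle I_n\Psi_h,b\,I_n\Psi_h\rangle\big|\to0 .\tag{10}$$

**Lemma 5.** *If (10) holds for every $h$, then QLAN holds at $\theta_0$.*

*Proof.* The map $\alpha$ corresponds to a normal positive functional on $M_k(\mathcal M)$. Extending this functional gives a normal UCP extension $\tilde\alpha:L^\infty(\mathfrak F)\to M_k$ of $\alpha$. Define UCP maps $\Gamma_n:\mathcal A_n\to\mathcal M$ by
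$$\Gamma_n(b)=\beta\circ\tilde\alpha\big(I_n^*bI_n+\rho_{n,0}(b)(\mathbf 1-I_n^*I_n)\big).$$

Fix $h$ in our finite set, and choose contractions $b_n$ attaining $\|\phi_h\circ\Gamma_n-\rho_{n,h}\|$. Every subsequence has a further subsequence along which $I_n^*b_nI_n$ converges weakly to a contraction $b$. By Lemma 4, $b\in\mathcal M$.

Along this subsequence $\phi_h(\Gamma_n(b_n))\to\phi_h(\beta\circ\alpha(b))$, while $\rho_{n,h}(b_n)\to\phi_h(b)$ by (10). Hence $\limsup_n\|\phi_h\circ\Gamma_n-\rho_{n,h}\|\le\epsilon$. Together with Theorem 2(1), this proves QLAN. ∎

We now give a sufficient condition for (10). Fix $h$ and write $\ell=\ell_h$ and $J=\|\ell\|^2$. For an observed local observable $X$ put
$$x=[X],\qquad v={\rm Re}(\ell,x),\qquad B_n=B_n(X).$$
For $a>0$, let $\chi:\mathbb R\to[0,1]$ be continuous, equal to one on $[-a,a]$ and to zero outside $[-a-1,a+1]$. Put $f(t)=\chi(t)e^{t/2-J/4}$.

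**Lemma 6.** *Property (10) holds if, for every $a$,*
$$\lim_{x\to\ell}\ \limsup_{n\to\infty}\big\|\chi(B_n)\rho_{n,h}\chi(B_n)-f(B_n)\rho_{n,0}f(B_n)\big\|_1=0 .\tag{11}$$

*Proof.* By Chebyshev's inequality and Lemma 1,
$$\|\rho_{n,h}-\chi(B_n)\rho_{n,h}\chi(B_n)\|_1\le\frac2a\,\rho_{n,h}(B_n^2)^{1/2}\to\frac2a\big(\|x\|^2+v^2\big)^{1/2}.$$
The matrix $f(B_n)\rho_{n,0}f(B_n)$ defines the same functional as the vector $f(B_n)\Omega_n$. By Lemma 3, this vector is asymptotic to $I_nf(B(x))\Omega$.

As $x\to\ell$, strong continuity of the Weyl operators gives
$$f(B(x))\Omega\to f(B(\ell))\Omega=\chi(B(\ell))\Psi_h .$$
The last vector tends to $\Psi_h$ as $a\to\infty$. Now let $n\to\infty$, $x\to\ell$ and $a\to\infty$, in this order. ∎

### B.4. Lebesgue points

**Proof of Theorem 2(3).** Let $\theta_0$ be a Lebesgue point, and put
$$e_n(h')=\int_0^1\|F_{\theta_0+th'/\sqrt n}-F_{\theta_0}\|\,dt .$$
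By Fubini's theorem, the integral of $e_n$ over any fixed ball tends to zero. We can therefore choose $h_n\to h$ with $e_n(h_n)\to0$. By the Lipschitz bound, we may replace $\rho_{n,h}$ by $\rho_{n,h_n}$ in (11).

Let $\sigma_t=\rho_{n,th_n}$ for $t\in[0,1]$, and write $\dot\sigma_t=L_t\circ\sigma_t$. By (4) and the choice of $h_n$,
$$\limsup_n\int_0^1{\rm Tr}(\sigma_tL_t^2)\,dt\le J .$$
By Lemma 1, uniformly in $t$,
$${\rm Tr}(\dot\sigma_tB_n)\to v,\qquad{\rm Tr}(\sigma_tB_n)\to tv,\qquad{\rm Var}_{\sigma_t}(B_n)\to\|x\|^2 .$$

Put $E_t=L_t-(B_n-tJ)$. Then
$${\rm Tr}(\sigma_tE_t^2)={\rm Tr}(\sigma_tL_t^2)-2\,{\rm Tr}(\dot\sigma_tB_n)+{\rm Tr}\big(\sigma_t(B_n-tJ)^2\big).$$
Consequently,
$$\limsup_n\int_0^1{\rm Tr}(\sigma_tE_t^2)\,dt\le J-2v+\|x\|^2+(v-J)^2\le(1+J)\|\ell-x\|^2 .\tag{12}$$

Now let
$$N_t=\chi(B_n)\exp\big((1-t)B_n/2-(1-t^2)J/4\big).$$
Then $N_0=f(B_n)$, $N_1=\chi(B_n)$ and $\|N_t\|^2\le e^{a+1}$. Since $\dot N_t=-\frac12(B_n-tJ)N_t$, we have
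$$\frac d{dt}(N_t\sigma_tN_t)=N_t(E_t\circ\sigma_t)N_t .$$
The trace norm of the right side is at most $e^{a+1}{\rm Tr}(\sigma_tE_t^2)^{1/2}$. Integrating and using (12) proves (11). Lemmas 6 and 5 then give QLAN.

The final assertions follow from Theorem 1. Almost every point of a locally bounded measurable function is a Lebesgue point. The continuity points of the finitely many lower semicontinuous functions $F_\theta(h)$ which determine the matrix $F_\theta$ form a dense $G_\delta$ set. ∎

### B.5. The fidelity criterion

**Proof of Theorem 2(2).** We use Alberti's variational approach to the fidelity [1]. By Uhlmann's theorem there is $\Phi_n\in\mathfrak F_n$ with $\Phi_n\Phi_n^*=\rho_{n,h}$ and $\langle\Omega_n,\Phi_n\rangle={\rm Fid}(\rho_{n,0},\rho_{n,h})$.

For $a'\ge a+1$, let $\varphi$ be the continuous function which equals $e^{t/4-J/8}$ on $[-a',a']$ and is constant on each remaining half-line. Then
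$$\|\varphi(B_n)\Omega_n-\varphi(B_n)^{-1}\Phi_n\|^2=\rho_{n,0}(\varphi(B_n)^2)+\rho_{n,h}(\varphi(B_n)^{-2})-2\,{\rm Fid}(\rho_{n,0},\rho_{n,h}).\tag{13}$$

By (8), the law of $B_n$ converges to $N(0,\|x\|^2)$ under $\rho_{n,0}$ and to $N(v,\|x\|^2)$ under $\rho_{n,h}$. Let $n\to\infty$, $a'\to\infty$ and $x\to\ell$, in this order. Each of the first two terms on the right of (13) tends to $e^{-J/8}$. In particular, at every $\theta_0$,
$$\limsup_n{\rm Fid}(\rho_{n,0},\rho_{n,h})\le e^{-J/8}.$$

Suppose that (5) holds. Then the left side of (13) tends to zero in the same iterated limit. Multiply the vector there by $\chi(B_n)\varphi(B_n)$, whose norm is at most $e^{(a+1)/4}$. The result is $f(B_n)\Omega_n-\chi(B_n)\Phi_n$, which does not depend on $a'$. This proves (11), and hence QLAN.

Conversely, suppose that QLAN holds. Then there are channels which map the vector states $\Omega$ and $\Psi_h$ asymptotically to $\rho_{n,0}$ and $\rho_{n,h}$. The fidelity is monotone under channels, and is continuous in trace norm uniformly in the dimension. So
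$$\liminf_n{\rm Fid}(\rho_{n,0},\rho_{n,h})\ge|\langle\Omega,\Psi_h\rangle|=e^{-J/8}.\qquad∎$$

## Appendix C. Proof of Theorem 3

Both hypotheses are open conditions on $\theta_0$. Fix $h$ and write $\xi=\xi_h$.

Let $|\varsigma\rangle\in\bar{\mathcal H}\otimes\mathcal H$ be a purification of $\rho^{\rm ss}$, where $\bar{\mathcal H}$ is a copy of $\mathcal H$. The map $A\mapsto A|\varsigma\rangle$ is an isometry from $\mathcal O_N$ onto $\bar{\mathcal H}\otimes\mathcal H\otimes\mathcal U^{\otimes N}$. Put $\Phi=V(N)|\varsigma\rangle$.

**Case (a).** *Step 1: reduction to (6).* Let $X$ be an observed and $Y$ a lost local observable. Then $S_n(X)$ and $S_n(Y)$ commute, so $([X],[Y])$ is real by Lemma 1(c). Hence $P_{\mathcal R}(i[Y])=0$, and at every $\theta$,
$$F_\theta(h)\le4\|\xi-i[Y]\|^2 .$$
The right side is continuous in $\theta$. Thus (6) implies that $F_\theta(h)$ is upper semicontinuous at $\theta_0$, and therefore continuous there by Theorem 1. It remains to prove the inequality $\ge$ in (6).

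*Step 2: a block with buffers.* Let $M$ be a multiple of $k$, let $a,b\ge0$, and set $N=ak+M+bk$. Define
$$A=\sum_{j=bk}^{bk+M-1}s^j\xi\in\mathcal O_N,\qquad\dot\Phi=A|\varsigma\rangle .$$
The summands are orthogonal, so $\|A\|^2=M\|\xi\|^2$. Also $[A]=M\xi$.

On $\bar{\mathcal H}\otimes\mathcal H\otimes\mathcal K^{\otimes N}$ define
$$\sigma={\rm Tr}_{\mathcal L^{\otimes N}}|\Phi\rangle\langle\Phi|,\qquad\dot\sigma={\rm Tr}_{\mathcal L^{\otimes N}}\big(|\dot\Phi\rangle\langle\Phi|+|\Phi\rangle\langle\dot\Phi|\big).$$
Let $f_2(a,b)=\mathsf F(\sigma,\dot\sigma)$. Let $f_1(a,b)$ be the QFI after tracing out $\mathcal H$, and $f_0(a,b)$ the QFI after tracing out both $\mathcal H$ and $\bar{\mathcal H}$. By (1), all three are at most $4M\|\xi\|^2$.

*Step 3: the two ends carry little information.* By hypothesis,
$$\mathcal E_k=\epsilon\,{\rm Tr}(\cdot)\tau+(1-\epsilon)\mathcal N$$
for some $\epsilon>0$, an invertible state $\tau$ and a channel $\mathcal N$. Increasing $b$ by one applies $\mathcal E_k$ to $\mathcal H$. Convexity and monotonicity of $\mathsf F$ give
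$$f_2(a,b+1)\le\epsilon f_1(a,b)+(1-\epsilon)f_2(a,b),\qquad f_1(a,b+1)\ge f_1(a,b).$$
Hence $f_2-f_1\le4(1-\epsilon)^bM\|\xi\|^2$.

For the other end, note that $V(k)|\varsigma\rangle$ and $|\varsigma\rangle$ have the same marginal on $\mathcal H$. The first is therefore obtained from the second by an isometry $\bar{\mathcal H}\to\bar{\mathcal H}\otimes\mathcal U^{\otimes k}$. Tracing out $\mathcal L^{\otimes k}$ gives a channel $\bar{\mathcal E}$ with
$$(\bar{\mathcal E}\otimes{\rm id})(|\varsigma\rangle\langle\varsigma|)=({\rm id}\otimes\mathcal E_k)(|\varsigma\rangle\langle\varsigma|).$$
So $\bar{\mathcal E}$ also has an invertible Choi matrix. Increasing $a$ by one applies $\bar{\mathcal E}$ to $\bar{\mathcal H}$. After decreasing $\epsilon$ if necessary, the same argument gives $f_1-f_0\le4(1-\epsilon)^aM\|\xi\|^2$.

*Step 4: a bound on $f_0$.* For a centred observable $X\in\mathcal A_N$ we have ${\rm Tr}(\dot\sigma X)=2\,{\rm Re}(A,\hat X)$. By (2),
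$$(\xi,[X])=\sum_{j<N}(s^j\xi,\hat X)+\big(\xi,({\rm Id}-\mathcal T)^{-1}s^{*N}\hat X\big).$$
Hence $|(A,\hat X)-(\xi,[X])|\le(\sqrt{N-M}+c)\|\xi\|\,\|\hat X\|$. Together with (3), this gives
$$\sqrt{f_0}\le(\sqrt N+c)\|\ell_h\|+2(\sqrt{N-M}+c)\|\xi\| .$$
Take $a=b$ fixed. By Step 3,
$$\limsup_{M\to\infty}\frac{f_2}M\le F_{\theta_0}(h)+8(1-\epsilon)^a\|\xi\|^2 .\tag{14}$$

*Step 5: choice of $Y$.* Iterating the decomposition of $\mathcal E_k$ shows that $\sigma$ is invertible. Let $Y$ minimise $\|\dot\Phi-iY\Phi\|$ among observables on $\mathcal L^{\otimes N}$, and put $\Xi=\dot\Phi-iY\Phi$.

Regard vectors as matrices whose columns are indexed by a basis of $\mathcal L^{\otimes N}$, so that $\sigma=\Phi\Phi^*$. Minimality means that $\Phi^*\Xi=\Xi^*\Phi$. Therefore $\Xi=\frac12L\Phi$ with $L=2\sigma^{-1}\Phi\Xi^*$. Since $\Phi^*L\Phi$ is selfadjoint, so is $\sigma L\sigma$, and hence so is $L$. It follows that $\dot\sigma=L\circ\sigma$ and
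$$f_2={\rm Tr}(\sigma L^2)=4\|\Xi\|^2=4\|A-i\hat Y\|^2 .$$

Applying (3) to $A-i\hat Y$ now gives
$$4\big\|\xi-i[Y/M]\big\|^2\le\frac{(\sqrt N+c)^2}{M^2}\,f_2 .$$
Let $M\to\infty$ and then $a\to\infty$. By (14), this proves (6).

**Case (b).** Let $\xi$ be any element of $\mathcal O_1$ with $V^*\xi=0$, and put $\dot\Phi=(s^{N-1}\xi)|\varsigma\rangle$. This time regard vectors as matrices whose columns are indexed by a basis of $\bar{\mathcal H}\otimes\mathcal H$.

Up to transposition, $\Phi^*\Phi$ is $({\rm id}\otimes\mathcal T_*^N)(|\varsigma\rangle\langle\varsigma|)$. By primitivity this converges to an invertible product state. Similarly, $\Phi^*\dot\Phi$ is the transpose of $({\rm id}\otimes\mathcal T_*^{N-1}\mathcal J)(|\varsigma\rangle\langle\varsigma|)$, where $\mathcal J(\sigma)={\rm Tr}_{\mathcal K}(\xi\sigma V^*)$. Since $\mathcal J$ takes traceless values, $\Phi^*\dot\Phi$ tends to zero exponentially in $N$.

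Let $X=\dot\Phi(\Phi^*\Phi)^{-1}\Phi^*\in\mathcal A_N$. Then $X\Phi=\dot\Phi$, so $[X]=\xi$. The vector $X^*\Phi=\Phi(\Phi^*\Phi)^{-1}\dot\Phi^*\Phi$ is exponentially small, so $[X^*]\to0$ by (3). Hence
$$\xi=\lim_N[X+X^*]\in\mathcal R .$$
This applies to every complex combination of the $\xi_h$. In particular $F_\theta(h)=4\|\xi_h\|^2$ near $\theta_0$, and this is continuous in $\theta$. ∎

## Appendix D. Proof of Theorem 4

By a linear change of parameter we may take $G=\mathbf 1$, and we write $H=H_G$. Put $\mathsf h(Z)={\rm Tr}\,{\rm Re}Z+\|{\rm Im}Z\|_1$. We use Holevo's inequality [22, Section 6.6]: if $S$ is real symmetric and $S\ge Z$, then ${\rm Tr}\,S\ge\mathsf h(Z)$.

### D.1. Lower bound

We argue as in the van Trees inequality [14]. Let $\mu$ be a $C^1$ probability density supported in the unit ball, with finite Fisher information. Let $\mu_u$ be its rescaling to the ball of radius $u$.

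Projecting $\sqrt n(\hat\theta_n-\theta_0)$ onto that ball does not increase the loss, and makes it bounded. By QLAN, it then suffices to bound from below the Bayes risk $\bar r$, under $\mu_u$, of an $\mathcal M$-valued measurement $\mathsf M$ with bounded outcomes.

Let $X_i=\int z_i\,\mathsf M(dz)\in\mathcal M$. Write $\Psi_h=D_h\Omega$, where $D_h$ is the displacement operator. It satisfies $D_h^*\mathcal MD_h=\mathcal M$. Let $x_i(h)\in\mathfrak h$ be the one-particle component of $D_h^*X_iD_h\Omega$.

For $y\in\mathcal R'$, the operator $D_h^*X_iD_h$ commutes with $B(y)$, so $(y,x_i(h))$ is real. Hence $x_i(h)\in\mathcal R''=\mathcal R$. Since $D_{h+h'}$ equals $D_hD_{h'}$ up to a phase, we also have
$$\partial_j\phi_h(X_i)={\rm Re}(\ell_j,x_i(h)).$$

Let $S(h)$ be the mean square error matrix of $\mathsf M$. For $\zeta\in\mathbb C^p$, the Schwarz inequality for measurements gives
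$$\zeta^*S(h)\zeta\ge\Big\|\sum_j\zeta_j(X_j-h_j)\Psi_h\Big\|^2\ge\Big\|\sum_j\zeta_jx_j(h)\Big\|^2 .$$
Denote averages over $\mu_u$ by a bar. By convexity, $\bar S\ge[(\bar x_i,\bar x_j)]_{ij}$.

Integration by parts gives
$$W_{ij}:={\rm Re}(\ell_j,\bar x_i)=\delta_{ij}-\int(\phi_h(X_i)-h_i)\,\partial_j\mu_u(h)\,dh .$$
By Cauchy–Schwarz, $\|W-\mathbf 1\|\le C\sqrt{\bar r}/u$, with $C$ depending only on $\mu$.

Suppose that $\bar r\le H(\theta_0)$ and $u$ is large. Then $W$ is invertible, and the vectors $\sum_k(W^{-1})_{ik}\bar x_k$ are admissible in the definition of $H$. Therefore
$$H(\theta_0)\le{\rm Tr}\big(W^{-1}\bar S\,(W^{-1})^T\big)\le\bar r\,\big(1-C\sqrt{H(\theta_0)}/u\big)^{-2}.$$
Letting $u\to\infty$ proves part 1. ∎

### D.2. Upper bound

*Step 1: a local estimator.* Fix $\theta_*\in\Theta_0$ and $\epsilon\in(0,1)$. By density and a small linear correction, there are observed local observables $X_1,\dots,X_p$ such that
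$$\partial_jm_{\theta_*}(X_i)=\delta_{ij},\qquad\mathsf h(Z(\theta_*))\le H(\theta_*)+\epsilon,$$
where $Z(\theta)_{ij}=([X_i],[X_j])$ is computed at $\theta$. The same observables, corrected by the inverse of the matrix $\partial_jm_\theta(X_i)$, are admissible at nearby $\theta$. So $H$ is upper semicontinuous.

Take $p$ pointers with $[Q_j,P_k]=i\delta_{jk}$, in a centred Gaussian state. Put $A_j=S_n(X_j)/\sqrt n$ and $K=\sum_kA_k\otimes P_k$. Apply the unitary $e^{-iK}$ and measure $Q_1,\dots,Q_p$, with outcome $y$.

Double commutators of the $A_j$ have norm $O(n^{-1/2})$. In the momentum representation we therefore have
$$e^{iK}Q_je^{-iK}=Q_j+\int_0^1e^{itK}A_je^{-itK}dt=Q_j+A_j+\frac i2\sum_k[A_k,A_j]P_k+O(|P|^2n^{-1/2}).$$
The operator $i[A_k,A_j]$ equals $S_n(C_{jk})/n+O(1/n)$ for a local observable $C_{jk}$. By Lemma 1(c), it converges in mean square to $2\,{\rm Im}Z(\theta)_{jk}$.

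Write $m_\theta=(m_\theta(X_j))_j$. It follows that
$$\mathbb E_\theta|y-\sqrt n\,m_\theta|^2\to{\rm Tr}\,{\rm Re}Z(\theta)+\sum_j\Big\langle\Big(Q_j+\sum_k{\rm Im}Z(\theta)_{jk}P_k\Big)^2\Big\rangle .\tag{15}$$
Since Lemma 1(c) holds in operator norm, the convergence is uniform in the initial state of the system, and locally uniform in $\theta$.

To choose the pointer state, rotate the pointers so that ${\rm Im}Z(\theta_*)$ consists of a zero block and $2\times2$ antisymmetric blocks with entries $\pm\lambda$, $\lambda>0$. For each of the latter, take two independent pointers with $\langle Q^2\rangle=\lambda/2$ and $\langle P^2\rangle=1/(2\lambda)$. They contribute $2\lambda$ to (15). For the zero block, take $\langle Q^2\rangle$ small. At $\theta_*$ the limit in (15) is then at most $H(\theta_*)+2\epsilon$.

Choose a closed ball $\mathcal B\subset\Theta$ around $\theta_*$ on which this limit is at most $H(\theta_*)+3\epsilon$, and on which $\theta\mapsto m_\theta-\theta$ is $\epsilon$-Lipschitz. Let $\Pi$ be the metric projection onto $\mathcal B$. The map
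$$\tilde m(\theta)=\theta+m_{\Pi\theta}-\Pi\theta$$
agrees with $m_\theta$ on $\mathcal B$. It is a bijection of $\mathbb R^p$ with $(1-\epsilon)^{-1}$-Lipschitz inverse. Hence the estimator $\tilde m^{-1}(y/\sqrt n)$ has asymptotic rescaled risk at most
$$(1-\epsilon)^{-2}\big(H(\theta_*)+3\epsilon\big),$$
uniformly over $\mathcal B$ and over initial states.

*Step 2: localisation.* Let $g>H$ be continuous on $\Theta_0$. By Step 1, $\Theta_0$ is covered by the interiors of finitely many balls, each with an estimator whose asymptotic risk is uniformly at most $g$ on the part of $\Theta_0$ in that ball. Choose $\lambda_0>0$ such that every subset of $\Theta_0$ of diameter at most $\lambda_0$ lies in one of these balls.

By identifiability and compactness, there are $\eta>0$ and finitely many observed local observables $Y_i$ such that
$$\max_i|m_\theta(Y_i)-m_{\theta'}(Y_i)|>2\eta\qquad\text{whenever }\theta,\theta'\in\Theta_0\text{ and }|\theta-\theta'|\ge\lambda_0 .$$
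For each $i$, measure the time average of $Y_i$ on $\lfloor\sqrt n\rfloor$ successive stretches of a fixed length $N$. Given the earlier outcomes, each stretch is generated from some state of the system. By Lemma 1(c), for $N$ large each outcome is within $\eta$ of $m_\theta(Y_i)$ with conditional probability at least $3/4$. By Azuma's inequality, all the medians are within $\eta$ of their targets, except with probability $O(e^{-c'\sqrt n})$ for some $c'>0$.

The points of $\Theta_0$ whose means are all within $\eta$ of the medians form a set of diameter at most $\lambda_0$. Select a ball containing this set, and apply its estimator to the remaining $n-O(\sqrt n)$ units. Finally, project the estimate onto a fixed ball containing $\Theta_0$, so that the loss is bounded on the exceptional event. The resulting estimator satisfies
$$\limsup_n\ \sup_{\theta\in\Theta_0}\big(\mathsf R_n(\hat\theta_n,\theta)-g(\theta)\big)\le0 .$$

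*Step 3: a diagonal choice.* Since $H$ is upper semicontinuous, there are continuous functions $g_k>H$ which decrease to $H$ on $\Theta_0$. At time $n$ use the estimator for $g_{k(n)}$, with $k(n)\to\infty$ so slowly that $\sup_{\Theta_0}(\mathsf R_n-g_{k(n)})\le o(1)$. If $\theta_n\to\theta_0$, then for every $k$,
$$\limsup_n\mathsf R_n(\hat\theta_n,\theta_n)\le\limsup_ng_k(\theta_n)=g_k(\theta_0).$$
Letting $k\to\infty$ proves part 2. ∎

## References

[1] P. M. Alberti. A note on the transition probability over C\*-algebras. *Lett. Math. Phys.* 7 (1983), 25–32.

[2] H. Araki. A lattice of von Neumann algebras associated with the quantum theory of a free Bose field. *J. Math. Phys.* 4 (1963), 1343–1362.

[3] E. Arthurs and J. L. Kelly. On the simultaneous measurement of a pair of conjugate observables. *Bell Syst. Tech. J.* 44 (1965), 725–729.

[4] P. J. Bickel and Y. Ritov. Inference in hidden Markov models I: Local asymptotic normality in the stationary case. *Bernoulli* 2 (1996), 199–228.

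[5] P. J. Bickel, Y. Ritov and T. Rydén. Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models. *Ann. Statist.* 26 (1998), 1614–1635.

[6] N. P. Brown and N. Ozawa. *C\*-Algebras and Finite-Dimensional Approximations.* American Mathematical Society, 2008.

[7] C. Catana, L. Bouten and M. Guţă. Fisher informations and local asymptotic normality for continuous-time quantum Markov processes. *J. Phys. A* 48 (2015), 365301.

[8] C.-F. Chen, K. Kato and F. G. S. L. Brandão. Matrix product density operators: when do they have a local parent Hamiltonian? arXiv:2010.14682.

[9] M.-D. Choi and E. G. Effros. The completely positive lifting problem for C\*-algebras. *Ann. of Math.* 104 (1976), 585–609.

[10] A. Connes. Classification of injective factors. *Ann. of Math.* 104 (1976), 73–115.

[11] E. G. Effros and E. C. Lance. Tensor products of operator algebras. *Adv. Math.* 25 (1977), 1–34.

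[12] M. Fannes, B. Nachtergaele and R. F. Werner. Finitely correlated states on quantum spin chains. *Comm. Math. Phys.* 144 (1992), 443–490.

[13] A. Fujiwara and H. Imai. A fibre bundle over manifolds of quantum channels and its application to quantum statistics. *J. Phys. A* 41 (2008), 255304.

[14] R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1 (1995), 59–79.

[15] F. Girotti, J. Kiukas and M. Guţă. Asymptotic statistical theory of irreducible quantum Markov chains. arXiv:2603.20761.

[16] D. Goderis, A. Verbeure and P. Vets. Non-commutative central limits. *Probab. Theory Related Fields* 82 (1989), 527–544.

[17] M. I. Gordin. The central limit theorem for stationary processes. *Soviet Math. Dokl.* 10 (1969), 1174–1176.

[18] M. Guţă. Fisher information and asymptotic normality in system identification for quantum Markov chains. *Phys. Rev. A* 83 (2011), 062324.

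[19] M. Guţă and A. Jenčová. Local asymptotic normality in quantum statistics. *Comm. Math. Phys.* 276 (2007), 341–379.

[20] M. Guţă and J. Kiukas. Equivalence classes and local asymptotic normality in system identification for quantum Markov chains. *Comm. Math. Phys.* 335 (2015), 1397–1428.

[21] M. Guţă and J. Kiukas. Information geometry and local asymptotic normality for multi-parameter estimation of quantum Markov dynamics. *J. Math. Phys.* 58 (2017), 052201.

[22] A. S. Holevo. *Probabilistic and Statistical Aspects of Quantum Theory.* North-Holland, 1982.

[23] J. Kahn and M. Guţă. Local asymptotic normality for finite dimensional quantum systems. *Comm. Math. Phys.* 289 (2009), 597–652.

[24] L. Le Cam. On the assumptions used to prove asymptotic normality of maximum likelihood estimates. *Ann. Math. Statist.* 41 (1970), 802–828.

[25] T. Matsui. On the algebra of fluctuation in quantum spin chains. *Ann. Henri Poincaré* 4 (2003), 63–83.

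[26] M. Nussbaum and A. Szkoła. Asymptotic inference in a stationary quantum time series. arXiv:2512.01026.

[27] M. M. Wolf. *Quantum Channels and Operations: Guided Tour.* Lecture notes, 2012.

[28] K. Yamagata, A. Fujiwara and R. D. Gill. Quantum local asymptotic normality based on a new quantum likelihood ratio. *Ann. Statist.* 41 (2013), 2197–2217.

[29] D. Yang, M. Ketkar, K. Audenaert, S. F. Huelga and M. B. Plenio. Quantum Cramér–Rao precision limit of noisy continuous sensing. arXiv:2504.12400.

[30] Y. Yang, G. Chiribella and M. Hayashi. Attaining the ultimate precision limit in quantum state estimation. *Comm. Math. Phys.* 368 (2019), 223–293.
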